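\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\numberwithin{equation}{subsection}

\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\HC}{\overline{HC}}
\newcommand{\HH}{\overline{HH}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title{Hochschild and cyclic homology of algebras with periodic resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A finite dimensional algebra $A$ is called periodic if its minimal resolution by projective bimodules repeats itself, and twisted periodic if it does so up to an automorphism of $A$. The preprojective algebras of ADE quivers are periodic, and so are their central extensions \cite{ER,Eu} and the weighted surface algebras of \cite{ES}, apart from singular cases. For a connected algebra, twisted periodicity amounts to periodicity of the simple modules \cite{GSS}. It was conjectured to imply periodicity until Enomoto \cite{En} found a counterexample.

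Eu \cite{Eu} showed that for the central extensions both the Hochschild homology and the cyclic homology are periodic. The first fact can be read off from the resolution. The second cannot, because the Connes differential $B$ does not commute with the periodicity. Already for the dual numbers, $B:HH_{2j}\to HH_{2j+1}$ is multiplication by $2j+1$ (for $j\geq1$), and in odd characteristic the cyclic homology has unbounded dimension. The computations in \cite{Eu,EE,AS} rely on a positive grading, which forces Connes' operator $S$ to vanish on the reduced cyclic homology $\HC(A)$. For an arbitrary finite dimensional algebra in characteristic zero, Goodwillie's theorem \cite{Go1} excludes infinitely $S$-divisible classes, but it gives no bound independent of the degree.

Here we show that the periodicity found in \cite{Eu} is a general phenomenon. It needs no grading, and it survives the failure of the periodicity conjecture. Over a field of characteristic zero we prove the following.
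\begin{itemize}
\item[(A)] If $A$ is twisted periodic, then its Hochschild homology, Hochschild cohomology and cyclic homology are periodic in large degrees, and a single power of $S$ annihilates all of $\HC(A)$ (Theorems \ref{hh} and \ref{main}).
\item[(B)] If $A$ is periodic with even period $n$, then the eventual value of $\dim\HC_m(A)$ on a residue class modulo $n$ is its minimum on that class. For all large $j$, the operator $S$ vanishes on $\HC_{jn}(A)$ and $\HC_{jn+1}(A)$, and $\dim\HC_{jn-1}(A)$ is the corank of the Cartan matrix. In particular $S^{n/2}=0$ in large degrees (Theorem \ref{stable} and Corollary \ref{gap}).
\item[(C)] If $A$ is self-injective and satisfies the finite generation condition (Fg), and $HH^*(A)$ has Krull dimension $\gamma\geq1$, then $\dim HC_m(A)=O(m^{\gamma-1})$ (Theorem \ref{growth}). Connes' exact sequence only gives $O(m^\gamma)$.
\end{itemize}
Over a number field these become statements about the ranks of the algebraic $K$-groups of $A$. We do not know whether the finitely many exceptional degrees allowed in (B) actually occur. We also do not decide whether a symmetric twisted periodic algebra must be periodic.

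The idea is to treat the number $j$ of periods as a variable. We build a single mixed complex over a ring of exponential polynomials in $j$, whose fibre at an integer $j$ is the mixed complex of $A$ seen from degree $jn$. Large integers behave like the generic point, and semicontinuity compares the generic point with $j=0$. For (C) the ring of exponential polynomials is replaced by a Weyl algebra.

The closest general result known to us is due to Eu and Schedler \cite{EuS}, who extended the Hochschild calculus to the stable (co)homology of a periodic Frobenius algebra. The calculus describes how $B$ varies with $j$ on homology, but not the higher differentials, which are needed once $S\neq0$. Bounds on these differentials are studied for free loop spaces in \cite{KNWY}. Cyclic tensor powers of a bimodule were used in cyclic homology by Quillen \cite{Qu} and Kaledin \cite{Ka}, the multiple complexes of Section 5 are those of Benson and Carlson \cite{BC}, and we borrow the language of bars from persistent homology.

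Section 2 collects the tools. In Section 3 we construct the interpolating complex and prove (A). Section 4 contains (B) and its applications, and Section 5 contains (C).

\section{Preliminaries}
\subsection{Twisted periodic algebras}
Let $k$ be a field of characteristic zero. The dimensions we study do not change under field extension, so we take $k$ algebraically closed. Let $A$ be a finite dimensional $k$-algebra with radical $J$ and $\ell$ simple modules, and let $c$ be the corank of its Cartan matrix. We write $\HH(A)$ and $\HC(A)$ for the kernels of the maps induced by the split surjection $A\to A/J$. Thus $HC_m(A)$ is $\HC_m(A)\oplus k^\ell$ for even $m\geq0$, and $\HC_m(A)$ for odd $m$.

For a bimodule $N$ put $N_\natural=N/[A,N]=A\otimes_{A^e}N$. For an automorphism $g$ of $A$, let $N_g$ be $N$ with the right action $x\cdot a=xg(a)$. Tensor powers of bimodules are taken over $A$.

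\begin{definition}
The algebra $A$ is \emph{twisted periodic}, with period $n$ and twist $\sigma$, if its minimal projective bimodule resolution begins with an exact sequence
\begin{equation}\label{X}
0\to A_\sigma\stackrel{\iota}{\to}X_{n-1}\stackrel{\delta}{\to}\cdots\stackrel{\delta}{\to}X_0\stackrel{\epsilon}{\to}A\to0.
\end{equation}
It is \emph{periodic} with period $n$ if one can take $\sigma=1$.
\end{definition}

A multiple of a period is a period, and \emph{we always take $n$ even}. The sequence \eqref{X} splits as a sequence of right modules. Tensoring it with injective left modules shows that these embed in projective ones. Hence $A$, and therefore $A^e$, is self-injective.

\subsection{Mixed complexes and bars}
Let $(M,b,B)$ be a mixed complex over a field. It is graded homologically and may be unbounded, and we assume that each $H_m(M)=H_m(M,b)$ is finite dimensional. Let $u$ have degree $-2$. The $u$-adic filtration of $(M[u^{\pm1}],b+uB)$ gives a spectral sequence with $E^1_m=H_m(M)$ and differentials $d_r:E^r_m\to E^r_{m+2r-1}$, where $d_1=B$. The classes that survive to the $r$-th page form the space
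\[
V^r_m(M)=\operatorname{Im}\big(H_m(M[u]/u^r,\,b+uB)\to H_m(M)\big),
\]
and the rank of $d_r$ on $E^r_m$ is $\dim V^r_m/V^{r+1}_m$. We say that $M$ has this many \emph{bars} $[m,m+2r-1]$, and we write $N_M(p,q)$ for the number of bars contained in $[p,q]$. The bars of $A$ are those of its mixed complex.

\begin{lemma}\label{strings}
The graded $k[S]$-module $\HC(A)$ is a direct sum of Jordan strings, one for each bar $[p,q]$ of $A$, with basis vectors in degrees $q-1,q-3,\dots,p$. The number of bars with an endpoint at $m$ is $\dim\HH_m(A)$.
\end{lemma}
\begin{proof}
The groups $\HC_m(A)$ are finite dimensional, so $\HC(A)$ is a direct sum of strings. Periodic cyclic homology is invariant under nilpotent extensions \cite{Go1}, so no string is infinite. The spectral sequence is that of Connes' exact couple $(I,S,B)$, with $d_r=BS^{1-r}I$. A string therefore gives a bar from its bottom degree to one more than its top degree. The last claim follows from Connes' exact sequence.
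\end{proof}

\begin{lemma}\label{compare}
Let $f:M'\to M$ be a map of mixed complexes whose cone has no homology in positive degrees. Then $V^r_m(M')=f^{-1}V^r_m(M)$ for $m\geq0$. In particular, $M'$ and $M$ have the same bars starting in positive degrees.
\end{lemma}
\begin{proof}
The space $V^r_m(M)$ is the kernel of the connecting map $H_m(M)\to H_{m-1}(uM[u]/u^r)$. The cone of $uM'[u]/u^r\to uM[u]/u^r$ has homology only in degrees $\leq-2$. So this map is bijective on $H_{m-1}$ for $m\geq0$.
\end{proof}

\begin{lemma}\label{corner}
Let $\cM$ be a mixed complex over a commutative ring $\cO$. Suppose that $(\cM,b)$ is the direct sum of a contractible complex and a complex $Y$ of finitely generated projective modules. Then for $p\leq q$ there is a map of finitely generated projective $\cO$-modules whose rank, after base change to any field $F$, is
\[
N_{\cM\otimes F}(p,q)+\sum_{m=p}^{q+1}\rk\big(b:Y_m\otimes F\to Y_{m-1}\otimes F\big).
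\]
\end{lemma}
\begin{proof}
The perturbation lemma (see \cite{Kas}) gives maps $D_r:Y_m\to Y_{m+2r-1}$, with $D_0=b$, such that $(Y[[u]],\sum u^rD_r)$ is homotopy equivalent to $(\cM[[u]],b+uB)$. The equivalence is compatible with reduction modulo $u^r$ and with base change. We take the block
\[
\bigoplus_{m=p}^{q+1}Y_m\to\bigoplus_{m=p-1}^{q}Y_m
\]
of the matrix $D=\sum D_r$, and work over $F$. Filter the kernel of the block by the lowest nonzero component. The rank is then the sum, over $p\leq m\leq q+1$, of the codimension of the space of those $y_m\in Y_m$ that extend to an element $y=y_m+y_{m+1}+\cdots$ with $Dy$ zero in degrees $\leq q$. As $D$ is odd, we may use only $y_m,y_{m+2},\dots$. The condition thus says that $y_m$ is a cycle whose class lies in $V^r_m$, where $r\geq1$ is minimal with $m+2r-1>q$. The codimension is $\rk(b|Y_m)$ plus the number of bars that start at $m$ and end by $q$.
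\end{proof}

\subsection{Precyclic complexes}
A \emph{precyclic complex} $Z$ is a sequence of complexes $Z_m$, $m\geq0$, with faces $\partial_0,\dots,\partial_m:Z_m\to Z_{m-1}$ and rotations $\tau:Z_m\to Z_m$. These are chain maps and satisfy those identities of a cyclic object that involve no degeneracies. It has a $b$-complex and a $b'$-complex, which we totalize by direct sums. The cone of the usual map from the second to the first is a mixed complex $M(Z)$, with $B$ given by the norm \cite{Ke,Lo}. We call $Z$ \emph{locally constant} if all its faces are quasi-isomorphisms.

\begin{lemma}\label{const}
If $Z$ is locally constant, then its $b'$-complex is acyclic and $Z_0\to M(Z)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
The identities $\partial_i\partial_{i+1}=\partial_i\partial_i$ show that all faces agree on $H(Z_m)$ for $m\geq2$, and then $\partial_0\partial_2=\partial_1\partial_0$ gives the same for $m=1$. Hence on $H(Z_m)$, $m\geq1$, the map $b$ is zero for odd $m$ and bijective for even $m$, and the opposite holds for $b'$. Now use the filtration by $m$, which is exhaustive and bounded below.
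\end{proof}

Let $Q$ be a complex of bimodules with a chain map $\epsilon:Q\to A$. Then $Z_m(Q)=(Q^{\otimes(m+1)})_\natural$ is a precyclic complex. The face $\partial_i$ applies $\epsilon$ to the $i$-th factor, and $\tau$ rotates the factors with the Koszul sign.

\begin{lemma}\label{model}
If $P\to A$ is a projective bimodule resolution, then $Z(P)$ is locally constant, and $M(Z(P))$ is quasi-isomorphic to the mixed complex of $A$.
\end{lemma}
\begin{proof}
Each $P^{\otimes(m+1)}$ is a projective resolution of $A$, so the faces are homotopy equivalences. For $Q=A\otimes_kA$ with the multiplication map, $Z(Q)$ is the standard precyclic module of $A$. Choose a map $Q\to P$ over $A$. The total complex of $Q^{\otimes(\bullet+1)}$ is the bar resolution. That of $P^{\otimes(\bullet+1)}$ is also a projective resolution of $A$, by the argument of Lemma \ref{const}. So $Z(Q)\to Z(P)$ is a quasi-isomorphism on $b$-complexes. Both $b'$-complexes are acyclic.
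\end{proof}

\subsection{Exponential polynomials}\label{exp}
Let $G\subset k^*$ be a finitely generated torsion-free group. Let $\cO$ be the ring of functions $\mathbb Z\to k$ spanned by $j\mapsto j^e\lambda^j$, with $e\geq0$ and $\lambda\in G$. It is isomorphic to $k[j]\otimes k[G]$, so it is a Noetherian domain of finite global dimension. We regard $\cO_m=\cO^{\otimes m}$ as a ring of functions on $\mathbb Z^m$. These rings are preserved by integral affine substitutions.

By the Skolem--Mahler--Lech theorem \cite{Le}, the zero set of an element of $\cO$ is a finite union of points and arithmetic progressions. As $G$ is torsion-free, a nonzero element cannot vanish on a progression. So the rank of a map of finitely generated projective $\cO$-modules at the point $j\in\mathbb Z$ is at most its generic rank, \emph{with equality for all but finitely many $j$}.

\section{Hochschild and cyclic homology of twisted periodic algebras}
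\subsection{An equivariant resolution}\label{res}
Let $A$ be twisted periodic, and let $X$ be the complex $X_{n-1}\to\cdots\to X_0$ of \eqref{X}.

\begin{lemma}\label{s}
There is an automorphism $s$ of the complex of vector spaces $X$ such that
\[
s(axa')=\sigma(a)s(x)\sigma(a'),\qquad\epsilon s=\sigma\epsilon,\qquad s\iota=\iota\sigma.
\]
\end{lemma}
\begin{proof}
Let $L=A_\sigma[n]$, and let $\beta:A\to L$ be the class of \eqref{X} in the derived category of bimodules. By the interchange law,
\[
(\beta\otimes1_L)\circ\beta=\beta\otimes\beta=(1_L\otimes\beta)\circ\beta.
\]
Composition with $\beta$ is the dimension shift $\Ext^n(A_\sigma,A_{\sigma^2})\to\Ext^{2n}(A,A_{\sigma^2})$, which is bijective. So $\beta\otimes1_L=1_L\otimes\beta$. Since $n$ is even, this says that the two extensions obtained by tensoring \eqref{X} with $A_\sigma$, on the left and on the right, have the same class. Hence there is a chain map $A_\sigma\otimes_AX\to X\otimes_AA_\sigma$ that induces the identity on the end terms $A_\sigma$ and $A_{\sigma^2}$. It is invertible by minimality. Writing it as $1\otimes x\mapsto s(x)\otimes1$, we get the three identities.
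\end{proof}

For $a\in\mathbb Z$, write $Xt^a$ for $X_{\sigma^a}$ with its degrees raised by $an$, and use the same notation for other bimodules. Let $\kappa:X\to X$ be $\iota\epsilon$ on $X_0$ and zero on the other terms. It commutes with $s$. Put
\[
\widehat P=\bigoplus_{a\in\mathbb Z}Xt^a,\qquad d(xt^a)=\delta(x)t^a+\kappa(x)t^{a-1}.
\]
The quotient $P$ of $\widehat P$ by the terms with $a<0$ is the minimal resolution of $A$. We write $\epsilon$ also for the augmentations of $P$ and $\widehat P$.

Let $G\subset k^*$ be generated by the eigenvalues of $s$, which include those of $\sigma$. We may replace $(X,n,\sigma,s)$ by $(\bigoplus_{0\leq a<e}Xt^a,en,\sigma^e,s^e)$ for any $e\geq1$, and this replaces $G$ by its subgroup of $e$-th powers. So we can assume that $G$ is torsion-free. We then call the period $n$ \emph{admissible}, and we define $\cO$ as in \ref{exp}. The matrix entries of $s^{\pm j}$ and $\sigma^{\pm j}$ lie in $\cO$. If $A$ is periodic with period $n$, we take $\sigma=1$ and $s=1$; then $n$ is admissible and $\cO=k[j]$.

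\subsection{Hochschild homology and cohomology}
\begin{theorem}\label{hh}
Let $A$ be twisted periodic with admissible period $n$. Then $HH_{m+n}(A)\cong HH_m(A)$ and $HH^{m+n}(A)\cong HH^m(A)$ as vector spaces, for all large $m$.
\end{theorem}
\begin{proof}
For $m\geq1$ and $j\geq0$, dimension shifting gives
\[
HH_{m+jn}(A)\cong HH_m(A,A_{\sigma^j}),\qquad HH^{m+jn}(A)\cong HH^m(A,A_{\sigma^{-j}}).
\]
The differentials of the bar complexes that compute the right-hand sides have entries in $\cO$. So for fixed $m$ their ranks are eventually constant in $j$.
\end{proof}

\subsection{Interpolation of the cyclic complex}
Let $\widehat Z_m$ be the product totalization of $(\widehat P^{\otimes(m+1)})_\natural$. Its homogeneous elements are possibly infinite sums, over $a=(a_0,\dots,a_m)\in\mathbb Z^{m+1}$, of elements of $(Xt^{a_0}\otimes\cdots\otimes Xt^{a_m})_\natural$. Then $\widehat Z$ is a precyclic complex, and discarding the terms with a negative $a_l$ gives a map $\widehat Z\to Z(P)$. We write $|a|=a_0+\dots+a_m$.

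\begin{definition}
An element of degree $e$ of $\cZ_m$ is a sequence $(f_j)_{j\in\mathbb Z}$, with $f_j\in\widehat Z_m$ of degree $e+jn$, that is a finite sum of sequences of the form
\begin{equation}\label{elem}
f_j=\sum_{|a|=j+i}\varphi(a)\;x_0t^{a_0}\otimes\cdots\otimes x_mt^{a_m}.
\end{equation}
Here $i\in\mathbb Z$, $\varphi\in\cO_{m+1}$, and the $x_l\in X$ are homogeneous of total degree $e-in$.
\end{definition}

The operations of $\widehat Z$ preserve such sequences. Indeed, $\delta$ leaves $\varphi$ unchanged, $\kappa$ shifts one of its variables, a face sets one variable to zero, and $\tau$ permutes the variables. The signs do not depend on $a$ because $n$ is even. So $\cZ$ is a precyclic complex of $\cO$-modules, where $\psi\in\cO$ multiplies $f_j$ by $\psi(j)$. Let $k_j$ be the residue field of $\cO$ at the point $j$.

\begin{proposition}\label{key}
\begin{enumerate}
\item Each $\cZ_m$ is a complex of projective $\cO$-modules. The terms of $\cZ_0$ are finitely generated, and $f\mapsto f_j$ identifies $\cZ_0\otimes_\cO k_j$ with $\widehat P_\natural$, up to a shift of degree by $jn$.
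\item The precyclic complex $\cZ$ is locally constant.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $W=X^{\otimes(m+1)}$, a finite complex of finitely generated projective bimodules. Moving the powers of $t$ to the right by the rule $tx=s(x)t$ gives bimodule isomorphisms
\begin{equation}\label{move}
\begin{split}
Xt^{a_0}\otimes\cdots\otimes Xt^{a_m}&\to Wt^{|a|},\\
x_0t^{a_0}\otimes x_1t^{a_1}\otimes\cdots&\mapsto(x_0\otimes s^{a_0}x_1\otimes s^{a_0+a_1}x_2\otimes\cdots)\,t^{|a|}.
\end{split}
\end{equation}
In \eqref{elem} we use $(j,a_1,\dots,a_m)$ as coordinates. Since the entries of $s^{\pm j}$ lie in $\cO$, we obtain
\[
\cZ_m\cong\bigoplus_{i\in\mathbb Z}U_i\otimes_k\cO_m.
\]
Here $\cO_m$ consists of functions of $a_1,\dots,a_m$, and $U_i$ is the $\cO$-module spanned by the sequences $j\mapsto wt^{j+i}\in(Wt^{j+i})_\natural$, for $w\in W$.

Let $\mathbf g$ be the automorphism $j\mapsto\sigma^j$ of the $\cO$-algebra $A\otimes\cO$. There is a natural surjection $((W\otimes\cO)_{\sigma^i\mathbf g})_\natural\to U_i$. If $W$ is replaced by the free bimodule $A\otimes_kA$, both sides become $A\otimes\cO$. So the surjection is bijective, and $U_i$ is finitely generated and projective. This proves (1).

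(2) It suffices to show that $\pi=\partial_1\cdots\partial_m:\cZ_m\to\cZ_0$ is a quasi-isomorphism for all $m$, since the faces $\partial_1,\dots,\partial_m$ commute with the maps $\pi$, and $\partial_0$ differs from $\partial_m$ by a rotation.

\underline{Step 1: reduction to a field.} The cone $C$ of $\pi$ is a complex of flat $\cO$-modules. Suppose that it is not acyclic, and choose a prime $\mathfrak p$ that is maximal among those with $C/\mathfrak pC$ not acyclic. For $\psi\notin\mathfrak p$ the complex $C\otimes\cO/(\mathfrak p,\psi)$ is acyclic, so $\psi$ acts bijectively on $H(C/\mathfrak pC)$. Hence the fibre of $C$ at $\mathfrak p$ is not acyclic. We may therefore extend scalars along a map from $\cO$ to a field $F$. We keep the notation $A$, $X$, $P$ over $F$, and let $g$ be the image of $\mathbf g$.

Let $R=F[z_1,\dots,z_m]$. For an $R$-module $N$, put
\[
K(N)=\bigoplus_{i\in\mathbb Z}\big((Wt^i)_g\big)_\natural\otimes_FN,\qquad d=\delta+\kappa_0+\sum_{l=1}^m\kappa_l\otimes z_l.
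\]
Here $\kappa_l$ applies $\kappa$ to the $l$-th factor of $W$ (with the Koszul sign), applies $s^{-1}$ to the later factors, and lowers $i$ by one. Let $R^*$ be the module of all functions $\mathbb Z_{\geq0}^m\to F$, on which $z_l$ acts by the shift $a_l\mapsto a_l+1$. It is the linear dual of $R$, and it contains $E=\cO_m\otimes_kF$ as a submodule. By \eqref{move}, the fibre of $\cZ_m$ is $K(E)$, and $K(R^*)$ is the product totalization of $((\widehat P\otimes P^{\otimes m})_g)_\natural$. The map $\pi$ extends to
\[
\pi=1\otimes\epsilon^{\otimes m}:K(R^*)\to(\widehat P_g)_\natural.
\]

\underline{Step 2: $\pi$ is a quasi-isomorphism on $K(R^*)$.} The terms of $\widehat P$ are projective bimodules, and $P^{\otimes m}$ is a resolution of $A$. So the cone of $\pi$ is the product totalization of an upper half-plane double complex with exact columns. It is acyclic by \cite[Lemma 2.7.3]{We}.

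\underline{Step 3: each $z_l$ acts as the identity on $H(K(R^*))$.} Replacing $g$ by $\sigma^{-1}g$ raises all degrees by $n$, so it is enough to prove this in large degrees, for every $g$. Consider the chain maps
\[
\theta:\widehat P\to\widehat P\otimes At,\quad xt^a\mapsto xt^{a-1}\otimes t,\qquad\text{and}\qquad\beta=(\epsilon\otimes1)\theta:P\to At.
\]
The first is an isomorphism, and it descends to a map $P\to P\otimes At$. The composite $\pi z_l$ takes the component in which $a_l=1$ and the other $a_1,\dots,a_m$ vanish, and applies $\epsilon$ to the factors $1,\dots,m$ of $W$. Hence
\[
\theta\pi z_l=1\otimes\epsilon\otimes\cdots\otimes\beta\otimes\cdots\otimes\epsilon,\qquad\theta\pi=\theta\otimes\epsilon\otimes\cdots\otimes\epsilon,
\]
with $\beta$ in position $l$.

In large degrees we may compare these two maps after projecting the target from $\widehat P$ to $P$. They are then induced by two bimodule chain maps $P^{\otimes(m+1)}\to P\otimes At$. Let $p_l:P^{\otimes(m+1)}\to P$ apply $\epsilon$ to all factors except the $l$-th. After composition with the quasi-isomorphism $P\otimes At\to At$, our two maps become $\beta p_l$ and $\beta p_0$. Now $p_l$ and $p_0$ are homotopic, because both lift the identity of $A$. As $P^{\otimes(m+1)}$ is a bounded below complex of projectives, the two chain maps are homotopic as well. So $\pi z_l=\pi$ on homology, and Step 2 gives the claim.

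\underline{Step 4: passing from $R^*$ to $E$.} We have $K(N)=\Hom_R(K',N)$ for a complex $K'$ of finitely generated free $R$-modules. Since $K(R^*)$ is the linear dual of $K'$, Step 3 shows that all $z_l-1$ annihilate $H(K')$. The module $R^*$ is injective. In characteristic zero, its generalized eigenspace for $\lambda\in G^m$ consists of the functions $\lambda^a\cdot(\text{polynomial in }a)$. So $E$ is a direct sum of generalized eigenspaces of $R^*$, and it is injective too. Therefore the map $H(K(E))\to H(K(R^*))$ is
\[
\Hom_R(H(K'),E)\to\Hom_R(H(K'),R^*).
\]
It is bijective, because the elements of $R^*$ killed by all $z_l-1$ are the constants, and these lie in $E$. Together with Step 2, this proves (2).
\end{proof}

\subsection{Cyclic homology}
Put $\cM=M(\cZ)$ and $Y=\cZ_0$. By Proposition \ref{key} and Lemma \ref{const}, $\cM/Y$ is an acyclic complex of projective $\cO$-modules. It is contractible because $\cO$ has finite global dimension. So Lemma \ref{corner} applies to $\cM$. Let $\cM_j$ be the fibre of $\cM$ at $j\in\mathbb Z$, and let $\cM_\eta$ be the generic fibre. We call the bars of $\cM_\eta$ \emph{generic}.

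\begin{theorem}\label{main}
Let $A$ be twisted periodic with admissible period $n$.
\begin{enumerate}
\item The collection of generic bars is invariant under translation by $n$. There is an $m_0$ such that the bars of $A$ starting in degrees $\geq m_0$ are exactly the generic bars starting in these degrees.
\item For all large $m$ there are isomorphisms $\HC_{m+n}(A)\cong\HC_m(A)$ that commute with $S$.
\item There is an $r$ such that $S^r=0$ on $\HC(A)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Evaluation at $j$ gives a map of mixed complexes $\cM_j\to M(Z(P))$ of degree $jn$. On the underlying complexes it is equivalent to the truncation $\widehat P_\natural\to P_\natural$, whose cone has no homology in positive degrees. By Lemmas \ref{compare} and \ref{model},
\begin{equation}\label{shift}
\#\{\text{bars }[p,q]\text{ of }\cM_j\}=\#\{\text{bars }[p+jn,q+jn]\text{ of }A\}\qquad\text{if }p+jn\geq1.
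\end{equation}
Likewise, the rank of $b$ on $Y_p\otimes k_j$ is its rank on $Y_{p+jn}\otimes k_0$.

The number of bars $[p,q]$ is a second difference of the function $N$. By Lemma \ref{corner} it is thus an integral combination of ranks of maps of finitely generated projective $\cO$-modules. By \ref{exp} and \eqref{shift}, for fixed $p,q$ and all large $j$, the number of bars $[p+jn,q+jn]$ of $A$ equals the number of generic bars $[p,q]$. This shows that the generic bars are invariant under translation by $n$. In the same way, the generic rank of $b$ on $Y_p$ depends only on $p$ modulo $n$, and for large $p$ it equals the rank at the point $0$.

Only finitely many generic bars start in each degree. By translation invariance there is a $w$ such that $q-p\leq w$ for all generic bars $[p,q]$. Call a bar \emph{short} if it satisfies this inequality. There are finitely many short intervals up to translation by $n$. So we can choose $m_0\geq1$ such that, starting from degree $m_0$, the short bars of $A$ are exactly the generic bars and $b$ has its generic rank at the point $0$.

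Now apply Lemma \ref{corner} to the interval $[m_0,q]$, for arbitrary $q$, and compare the rank at the point $0$ with the generic rank. The terms $\rk b$ agree, so
\[
N_A(m_0,q)=N_{\cM_0}(m_0,q)\leq N_{\cM_\eta}(m_0,q).
\]
The right-hand side is the number of short bars of $A$ in $[m_0,q]$. Hence $A$ has no other bars starting in degrees $\geq m_0$, which proves (1).

Only finitely many bars of $A$ start below $m_0$. So (2) and (3) follow from (1) and Lemma \ref{strings}.
\end{proof}

The theorem applies in particular to the algebras of \cite{En}, which are not periodic.

\section{Cyclic homology of periodic algebras}
\subsection{The eventual values}
In this section $A$ is periodic with even period $n$. Then $\cO=k[j]$ and $Y=\widehat P_\natural\otimes k[j]$, with a differential that does not depend on $j$. Lemma \ref{corner} therefore gives
\begin{equation}\label{semi}
N_{\cM_j}(p,q)\leq N_{\cM_\eta}(p,q)\qquad\text{for all }j\text{ and all }p\leq q.
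\end{equation}
To use this near degree zero we need to know $H_0(\widehat P_\natural)$.

\begin{lemma}\label{zero}
The subspace $H_0(\widehat P_\natural)\subset HH_0(A)$ contains $\HH_0(A)$ with codimension $c$. The bars of $\cM_0$ starting in degrees $\geq0$ are the bars of $A$.
\end{lemma}
\begin{proof}
The subspace is the kernel of $\iota_\natural:A_\natural\to(X_{n-1})_\natural$. Projective bimodules are injective, so this is the common kernel of the maps $f_\natural$ for all bimodule maps $f:A\to A\otimes_kA$. If $f(1)=\sum x_i\otimes y_i$, then $f_\natural(a)=\sum y_iax_i\in A$.

For $\phi\in A^*$, the number $\phi(f_\natural(a))$ is the trace of $v\mapsto a\vartheta(v)$ on $A$, where $\vartheta(v)=\sum x_i\phi(y_iv)$. As $f$ and $\phi$ vary, $\vartheta$ runs through all composites of left module maps $A\to A^*\to A$. Since $A$ is self-injective, these span the space of all right multiplications. So $H_0(\widehat P_\natural)$ is the kernel of the pairing $(a,a')\mapsto\operatorname{Tr}(v\mapsto ava')$ on $A_\natural$. This pairing vanishes if $a$ or $a'$ lies in $J$, and on primitive idempotents it is given by the Cartan matrix. This proves the first claim.

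The mixed complex of $A$ is the sum of its reduced part and the mixed complex of $A/J$, which has no bars. So the second claim follows from the first and Lemma \ref{compare}.
\end{proof}

For $m\geq0$ put
\[
x_m=\dim\HC_m(A),\qquad y_m=\rk\big(S:\HC_{m+1}(A)\to\HC_{m-1}(A)\big),
\]
and put $x_{-1}=c$, $y_{-1}=0$. Let $x_m^\infty$ and $y_m^\infty$ be the values of $x_{m+jn}$ and $y_{m+jn}$ for large $j$, which exist by Theorem \ref{main}.

\begin{theorem}\label{stable}
For all $m\geq-1$ we have $x_m-x_m^\infty=y_m-y_m^\infty\geq0$.
\end{theorem}
\begin{proof}
Say that a bar $[p,q]$ \emph{crosses} $m$ if $p\leq m<q$. By Lemma \ref{strings}, for $m\geq0$ the number of bars of $A$ that cross $m$ and have $p\equiv m\pmod 2$ is $x_m$, and the number with $p\not\equiv m$ is $y_m$. The corresponding numbers of generic bars are $x_m^\infty$ and $y_m^\infty$, for all $m\geq-1$.

Let $h_i=\dim H_i(\widehat P_\natural)$, a periodic function of $i$. For $i\geq1$ it is the number of bars of $A$ with an endpoint at $i$, and for $i=0$ it exceeds this number by $c$, by Lemma \ref{zero}. By Theorem \ref{main}(1) and periodicity, $h_i$ is also the number of generic bars with an endpoint at $i$, for every $i$.

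Take $q$ so large that $x_q=x_q^\infty$ and $y_q=y_q^\infty$, and that no bar of $A$ and no generic bar crosses both $m$ and $q$. Count the endpoints of bars of $A$ in $[m+1,q]$, first without signs and then with signs. The two endpoints of a bar have opposite parity, so
\begin{align*}
\sum_{i=m+1}^qh_i&=2N_{\cM_0}(m+1,q)+(x_m+y_m)+(x_q+y_q),\\
\sum_{i=m+1}^q(-1)^{i-m-1}h_i&=(x_m-y_m)+(-1)^{q-m-1}(x_q-y_q).
\end{align*}
For $m=-1$ these hold by our definition of $x_{-1}$ and $y_{-1}$. The same two identities hold for the generic bars, with $\cM_\eta$, $x^\infty$ and $y^\infty$. Comparing the first identities and using \eqref{semi}, we get $x_m+y_m\geq x_m^\infty+y_m^\infty$. Comparing the second, we get $x_m-y_m=x_m^\infty-y_m^\infty$.
\end{proof}

\begin{corollary}\label{gap}
\begin{enumerate}
\item For all large $j$,
\[
\dim\HC_{jn-1}(A)=c,\qquad\dim\HC_{jn}(A)=\dim A/[A,A]-\ell,
\]
and $S$ vanishes on $\HC_{jn}(A)$ and $\HC_{jn+1}(A)$. Hence $S^{n/2}=0$ on $\HC_m(A)$ for all large $m$.
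\item For every $j\geq1$, the map $B:HH_{jn-1}(A)\to HH_{jn}(A)$ has rank at most $c$.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $y_{-1}=y_0=0$. So Theorem \ref{stable} gives $y_m^\infty=0$ and $x_m^\infty=x_m$ for $m=-1,0$, which is (1). By \eqref{shift} and \eqref{semi}, the rank in (2) is $N_{\cM_j}(-1,0)\leq N_{\cM_\eta}(-1,0)\leq x_{-1}^\infty=c$.
\end{proof}

For a centrally extended preprojective algebra we have $n=4$ and $c=0$. Part (2) is then the vanishing of $B$ in degrees $\equiv3\pmod4$, which is derived from the grading in \cite{Eu}.

\subsection{Applications}
\begin{corollary}
Let $A$ be symmetric and periodic with even period $n$, and suppose that its Cartan matrix is nonsingular (for instance, that $A$ is local). Then the Gerstenhaber bracket vanishes on $\bigoplus_{j\geq0}HH^{jn}(A)$. For all large $j$, every class in $HH^{jn}(A)\cong HH^{jn}(A,A^*)$ is represented by a cyclic cocycle.
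\end{corollary}
\begin{proof}
The dual $\Delta$ of $B$ is a Batalin--Vilkovisky operator on $HH^*(A)$ \cite{Tr}. So for even classes $[\alpha,\alpha']=\pm\big(\Delta(\alpha\alpha')-\Delta(\alpha)\alpha'-\alpha\Delta(\alpha')\big)$. By Corollary \ref{gap}(2), $\Delta$ vanishes in all degrees divisible by $n$. For large $j$ we have $HC_{jn-1}(A)=0$, so $HH_{jn}(A)\to HC_{jn}(A)$ is injective and its dual is surjective.
\end{proof}

\begin{corollary}\label{K}
Let $A$ be a twisted periodic algebra over a number field $F$. Then $\dim_{\mathbb Q}K_m(A)\otimes\mathbb Q$ is eventually periodic in $m$. If $A$ is periodic with even period $n$, then for large $j$ the rank of $K_{jn}(A)$ is $[F:\mathbb Q]$ times the corank of the Cartan matrix of $A\otimes_F\overline F$.
\end{corollary}
\begin{proof}
By \cite{Go2}, $K_m(A)\otimes\mathbb Q\cong(K_m(A/J)\otimes\mathbb Q)\oplus\HC_{m-1}(A)$, and cyclic homology over $\mathbb Q$ agrees with cyclic homology over $F$. The first summand is the rational $K$-theory of the center of $A/J$. By \cite{Bo}, for $m\geq2$ its dimension depends only on $m$ modulo $4$ and is zero for even $m$. Now apply Theorem \ref{main} and Corollary \ref{gap}.
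\end{proof}

\section{Algebras of finite complexity}
\subsection{A multiply periodic resolution}
Let $A$ be self-injective and not semisimple. Assume that it satisfies (Fg) \cite{EHSST}: the algebra $HH^*(A)$ is finitely generated, and $HH^*(A,T)$ is a finitely generated module over it for every finite dimensional bimodule $T$. Examples are the Artinian complete intersections and the non-semisimple Hecke algebras of symmetric groups \cite{Li}. Let $\gamma\geq1$ be the Krull dimension of $HH^*(A)$, and choose a homogeneous system of parameters $\beta_1,\dots,\beta_\gamma$, all of the same even degree $n$.

Represent $\beta_i$ by an exact sequence $0\to A\to X^i_{n-1}\to\cdots\to X^i_0\to A\to0$, obtained by pushout from the minimal resolution. The terms $X^i_0,\dots,X^i_{n-2}$ are projective bimodules, and $X^i_{n-1}$ is projective on either side. In this section we put $X=X^1\otimes_A\cdots\otimes_AX^\gamma$. All its terms except possibly the top one are projective. The module $\Ext^*_{A^e}(X,T)$ is finitely generated over $k[\beta_1,\dots,\beta_\gamma]$, and each $\beta_i$ acts nilpotently on it, so it is finite dimensional. Hence the top term of $X$ has finite projective dimension. As $A^e$ is self-injective, it is projective as well.

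Splice each $X^i$ with itself to get a periodic resolution $P^i$ of $A$, and put $P=P^1\otimes_A\cdots\otimes_AP^\gamma$. This is a projective resolution. The periodicities of the factors are commuting chain maps $v_1,\dots,v_\gamma$ of $P$, of degree $-n$. Let $R=k[v_1,\dots,v_\gamma]$ and $R_m=R^{\otimes(m+1)}$, and write ${}^\vee$ for the graded dual. Then $P=X\otimes_kR^\vee$, and
\[
Z_m(P)=(X^{\otimes(m+1)})_\natural\otimes_kR_m^\vee,
\]
with a differential given by a matrix over $R_m$. For a graded $R_m$-module $N$, let $K_m(N)$ be $(X^{\otimes(m+1)})_\natural\otimes_kN$ with the differential given by the same matrix. This is an exact functor of $N$.

\subsection{Interpolation by differential operators}
Let $\cD_m$ be the graded space of polydifferential operators $R^{\otimes(m+1)}\to R$, so that $\cD=\cD_0$ is the Weyl algebra. The ring $R_m$ acts on $\cD_m$ by precomposition, and $\cD$ acts by postcomposition. We now put $\cZ_m=K_m(\cD_m)$, a subcomplex of $\Hom_k(Z_m(P)^\vee,R)$. The faces of $Z(P)$ insert $1$ as an argument of an operator, and the rotation permutes the arguments. So $\cZ$ is a precyclic complex of differential graded $\cD$-modules. Composition with linear forms gives a map $R^\vee\otimes_\cD\cZ\to Z(P)$, which is an isomorphism for $m=0$.

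\begin{proposition}\label{key2}
Each $\cZ_m$ is free as a graded $\cD$-module, and $\cZ$ is locally constant.
\end{proposition}
\begin{proof}
Write $R_m=R[z]$, where $R$ is the $0$-th factor and $z$ stands for the differences $v_i^{(l)}-v_i^{(0)}$, $1\leq l\leq m$. Put $E=k[z]^\vee$. Then $\cD_m=\cD\otimes_kE$, which proves freeness. For a graded $R$-module $N$, let $C(N)$ be the cone of $\partial_1\cdots\partial_m:K_m(N\otimes E)\to K_0(N)$. As in Proposition \ref{key}, we must show that $C(\cD)$ is acyclic. Since $\cD$ is free over $R$, it suffices to treat $C(R)$.

The projection $Z_m(P)\to Z_0(P)$ onto the $l$-th factor intertwines $v_i^{(l)}$ with $v_i$, and all these projections induce the same isomorphism on homology. So each variable $z'$ among the $z$ annihilates the homology of $L=Z_m(P)^\vee$. Then $L[1/z']$ is acyclic, and it is free over a graded ring of finite global dimension, so it is contractible. Thus $K_m(N)=\Hom_{R_m}(L,N)$ is acyclic whenever some $z'$ acts bijectively on $N$. Up to a shift, $R\otimes E$ is the only cohomology module of the \v Cech complex of $R_m$ with respect to $z$. It follows that $H(K_m(R\otimes E))$ is a shift of $H(K_m(R_m))$. Hence the homology of $C(R)$ is bounded above, and so is that of $C(R/(v_1,\dots,v_i))$ for each $i$.

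By Lemma \ref{model}, $C(R^\vee)$ is acyclic. So is $C(k)$, because $k$ has a finite coresolution by sums of shifts of $R^\vee$. If $C(R/(v_1,\dots,v_i))$ is acyclic, then $v_i$ acts bijectively on the homology of $C(R/(v_1,\dots,v_{i-1}))$. This homology is bounded above and $v_i$ has negative degree, so it vanishes. By descending induction, $C(R)$ is acyclic.
\end{proof}

Call a bounded below graded vector space \emph{small} if its part of degree $\leq q$ has dimension $O(q^{\gamma-1})$. The small spaces form a Serre subcategory.

\begin{lemma}\label{flat}
If $N$ is a finitely generated graded left $\cD$-module, then $\operatorname{Tor}_i^\cD(R^\vee,N)$ is small for $i\geq1$.
\end{lemma}
\begin{proof}
Let $D\in\cD$ be homogeneous and nonzero. It acts on monomials by $v^a\mapsto\sum_e p_e(a)v^{a+e}$, with finitely many polynomials $p_e$. Let $e$ be lexicographically largest with $p_e\neq0$. The leading exponent of a nonzero element of $\ker D$ is a zero of $p_e$, and there are $O(q^{\gamma-1})$ such zeros in a box of side $q$. Counting dimensions, we see that the kernel and the cokernel of $D$ on $R^\vee$ are small.

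So in the quotient category by the small spaces, the action of $\cD$ on $R^\vee$ extends to the graded skew field of homogeneous fractions of $\cD$. Over this skew field, a resolution of $N$ by finitely generated free modules becomes split exact in positive degrees. Its tensor product with $R^\vee$ is therefore exact in positive degrees modulo small spaces.
\end{proof}

\subsection{The growth of cyclic homology}
\begin{theorem}\label{growth}
Let $A$ be self-injective and satisfy \textnormal{(Fg)}, and let $HH^*(A)$ have Krull dimension $\gamma\geq1$. Then $\dim HC_m(A)=O(m^{\gamma-1})$. If $A$ is symmetric, the exponent cannot be lowered.
\end{theorem}
\begin{proof}
Let $\cM=M(\cZ)$. By Proposition \ref{key2} and Lemma \ref{const}, $\cM/\cZ_0$ is acyclic and free over $\cD$. It is contractible, since $\cD$ has finite global dimension. So $R^\vee\otimes_\cD\cM\to M(Z(P))$ is a quasi-isomorphism of mixed complexes.

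The module $H(\cM)=H(\cZ_0)$ is finitely generated over the Noetherian ring $\cD$. The boundaries in the spectral sequence of $\cM$ form an increasing chain of submodules of it. So there is an $r$ such that $d_r,d_{r+1},\dots$ all vanish, which means that $V^r(\cM)=V^{r'}(\cM)$ for all $r'\geq r$.

By Lemma \ref{flat} and the K\"unneth spectral sequence, which has finitely many columns, the map
\[
R^\vee\otimes_\cD H(\cM[u]/u^r)\to H\big(R^\vee\otimes_\cD\cM[u]/u^r\big)
\]
has small cokernel. Hence so does the map $R^\vee\otimes_\cD V^r(\cM)\to V^r(A)$. Its image lies in $V^{r'}(A)$ for every $r'$, so $V^r(A)/\bigcap_{r'}V^{r'}(A)$ is small. In other words, $A$ has only $O(m^{\gamma-1})$ bars $[p,q]$ with $p\leq m$ and $q-p\geq2r-1$. Every other bar that contributes to $\HC_m(A)$ starts in one of the degrees $m-2r,\dots,m$. There are $O(m^{\gamma-1})$ of these too, because $\dim P_i=O(i^{\gamma-1})$. Lemma \ref{strings} now gives the bound.

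If $A$ is symmetric, then $\dim HH^m(A)=\dim HH_m(A)\leq\dim HC_m(A)+\dim HC_{m-1}(A)$. The left-hand side grows like $m^{\gamma-1}$ along the multiples of $n$.
\end{proof}

Over a number field, the proof of Corollary \ref{K} turns this into the bound $O(m^{\gamma-1})$ for the rank of $K_m(A)$.

\begin{thebibliography}{EHSST}

\bibitem[AS]{AS} J. W. Anundsen and M. H. Sand\o y: \emph{Hochschild (co)homology and cyclic homology via a graded Euler characteristic with applications to higher preprojective algebras}, arXiv:2606.26255

\bibitem[BC]{BC} D. J. Benson and J. F. Carlson: \emph{Complexity and multiple complexes}, Math. Z. \textbf{195} (1987)

\bibitem[Bo]{Bo} A. Borel: \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. \textbf{7} (1974)

\bibitem[En]{En} H. Enomoto: \emph{A counterexample to the periodicity conjecture for finite-dimensional algebras}, arXiv:2609.09732

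\bibitem[EHSST]{EHSST} K. Erdmann, M. Holloway, N. Snashall, \O. Solberg and R. Taillefer: \emph{Support varieties for selfinjective algebras}, $K$-Theory \textbf{33} (2004)

\bibitem[ES]{ES} K. Erdmann and A. Skowro\'nski: \emph{Weighted surface algebras}, J. Algebra \textbf{505} (2018)

\bibitem[EE]{EE} P. Etingof and C.-H. Eu: \emph{Hochschild and cyclic homology of preprojective algebras of ADE quivers}, Mosc. Math. J. \textbf{7} (2007)

\bibitem[ER]{ER} P. Etingof and E. Rains: \emph{Central extensions of preprojective algebras, the quantum Heisenberg algebra, and 2-dimensional complex reflection groups}, math/0503393

\bibitem[Eu]{Eu} C.-H. Eu: \emph{Hochschild and cyclic homology of central extensions of preprojective algebras of ADE quivers}, arXiv preprint (2006)

\bibitem[EuS]{EuS} C.-H. Eu and T. Schedler: \emph{Calabi--Yau Frobenius algebras}, J. Algebra \textbf{321} (2009)

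\bibitem[Go1]{Go1} T. Goodwillie: \emph{Cyclic homology, derivations, and the free loopspace}, Topology \textbf{24} (1985)

\bibitem[Go2]{Go2} T. Goodwillie: \emph{Relative algebraic $K$-theory and cyclic homology}, Ann. of Math. \textbf{124} (1986)

\bibitem[GSS]{GSS} E. L. Green, N. Snashall and \O. Solberg: \emph{The Hochschild cohomology ring of a selfinjective algebra of finite representation type}, Proc. Amer. Math. Soc. \textbf{131} (2003)

\bibitem[Ka]{Ka} D. Kaledin: \emph{Trace theories and localization}, Contemp. Math. \textbf{643} (2015)

\bibitem[Kas]{Kas} C. Kassel: \emph{Homologie cyclique, caract\`ere de Chern et lemme de perturbation}, J. Reine Angew. Math. \textbf{408} (1990)

\bibitem[Ke]{Ke} B. Keller: \emph{Invariance and localization for cyclic homology of DG algebras}, J. Pure Appl. Algebra \textbf{123} (1998)

\bibitem[KNWY]{KNWY} K. Kuribayashi, T. Naito, S. Wakatsuki and T. Yamaguchi: \emph{A reduction of the string bracket to the loop product}, arXiv:2109.10536

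\bibitem[Le]{Le} C. Lech: \emph{A note on recurring series}, Ark. Mat. \textbf{2} (1953)

\bibitem[Li]{Li} M. Linckelmann: \emph{Finite generation of Hochschild cohomology of Hecke algebras of finite classical type in characteristic zero}, Bull. London Math. Soc. \textbf{43} (2011)

\bibitem[Lo]{Lo} J.-L. Loday: \emph{Cyclic Homology}, Springer-Verlag (1992)

\bibitem[Qu]{Qu} D. Quillen: \emph{Cyclic homology and algebra extensions}, $K$-Theory \textbf{3} (1989)

\bibitem[Tr]{Tr} T. Tradler: \emph{The Batalin--Vilkovisky algebra on Hochschild cohomology induced by infinity inner products}, Ann. Inst. Fourier \textbf{58} (2008)

\bibitem[We]{We} C. Weibel: \emph{An Introduction to Homological Algebra}, Cambridge University Press (1994)

\end{thebibliography}
\end{document}
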